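\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{que}{Question}[section]
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\FL}{\mathscr{F}L}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ii}{{\rm i}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Well-Posedness for the Cubic NLS on $\T^2$ in $\FL^p$ for All $p<2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} We prove that the mass-critical equation
$$
\ii u_t+\Delta u=\pm|u|^2u,\qquad x\in\T^2,
$$
is locally well-posed, with an analytic flow, for data whose Fourier coefficients belong to $\ell^p$, $1\le p<2$. Such data need not have any Sobolev regularity, and the statement is known to fail at $p=2$. The time of existence is controlled by the weaker $\ell^q$ norm, for any $q\in[p,2)$. In the defocusing case the solution is global for a dense $G_\delta$ set of data, and for all data which also lie in some $H^s$, $s>0$. We further show that the resonant system is globally well-posed in $\ell^p$ for data of any size. Hence solutions of amplitude $\varepsilon$ live much longer than $\varepsilon^{-2}$.

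\medskip
{\bf Key words.} Periodic NLS, Fourier--Lebesgue space, Szemer\'edi--Trotter theorem, resonant system.

\section{Introduction}

This paper concerns the cubic nonlinear Schr\"odinger equation (NLS) on $\T^2=(\R/2\pi\Z)^2$,
\begin{align}
\ii u_t+\Delta u=\mu|u|^2u,\qquad u(0)=u_0,\label{NLS}
\end{align}
with $\mu=1$ (defocusing) or $\mu=-1$ (focusing). Smooth solutions conserve
$$
M(u)=\|u\|_{L^2}^2,\qquad E(u)=\|\nabla u\|_{L^2}^2+\frac{\mu}{2}\|u\|_{L^4}^4 .
$$
The scaling of the equation singles out $L^2$ as the critical Sobolev space. A second symmetry is the Galilean boost
$$
u(t,x)\mapsto e^{\ii z\cdot x-\ii t|z|^2}u(t,x-2tz),\qquad z\in\Z^2,
$$
which translates the Fourier coefficients of the data.

Bourgain \cite{Bo93} proved local well-posedness in $H^s$ for $s>0$. Kishimoto \cite{Ki14} showed that there is no smooth solution map in $L^2$, even for small data. Herr and Kwak \cite{HK24,HK2} later found the sharp Strichartz estimate and extended Bourgain's solutions to all times. We shall use their results in the following form, where $\log N$ means $\max(1,\ln N)$.

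\begin{thm}[Herr--Kwak]\label{HK}
{\rm (i) \cite[Theorem 1.1]{HK24}} If $\widehat\phi$ is supported on at most $N$ points of $\Z^2$, then
$$
\|e^{\ii t\Delta}\phi\|_{L^4([0,2\pi]\times\T^2)}\lesssim(\log N)^{1/4}\|\phi\|_{L^2}.
$$
{\rm (ii) \cite{HK2}} For $\mu=1$ and every $s>0$, \eqref{NLS} is globally well-posed in $H^s(\T^2)$.
\end{thm}

The spaces $H^s$, $s>0$, are not Galilean invariant. The natural invariant scale consists of the Fourier--Lebesgue spaces
$$
\|u\|_{\FL^p}=\|\widehat u\|_{\ell^p(\Z^2)},\qquad u(x)=\sum_{z\in\Z^2}\widehat u(z)e^{\ii z\cdot x},
$$
which are the periodic modulation spaces. They have been studied in detail in one dimension, see for example \cite{Ch07,GH08}. On $\T^2$ the two ends of the range $1\le p\le2$ behave differently. The space $\FL^1$ is the Wiener algebra, so its local theory is elementary; it is the setting of \cite{CDS10,CF12} and of the approximation argument in \cite{CKSTT}. The space $\FL^2$ is $L^2$, where iteration fails. Interpolation between the Wiener algebra and Bourgain's theory always leaves a positive power of $\langle z\rangle$ in the norm. As far as we know, the following has remained open for every $p$ between the two ends.

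\begin{que}\label{question}
Is \eqref{NLS} locally well-posed in $\FL^p(\T^2)$ for $1<p<2$?
\end{que}

These spaces contain very rough functions. For any weight $\omega(z)\to\infty$ there is $u_0\in\FL^1$ with $\sum\omega(z)|\widehat u_0(z)|^2=\infty$, so no Sobolev theory, even a logarithmic one, covers them. We answer Question \ref{question} in the whole range. The solution class $X^p$ is defined in Section \ref{spaces}.

\begin{thm}\label{Thm1}
Let $1\le p\le q<2$ and $\mu=\pm1$. For every $u_0\in\FL^p$ there is
$$
T\ge c_q\,(1+\|u_0\|_{\FL^q})^{-4q/(2-q)}
$$
such that \eqref{NLS} has a unique solution $u\in X^p([-T,T])$. It belongs to $C([-T,T],\FL^p)\cap L^4([-T,T]\times\T^2)$, and near any datum the solution map is real analytic from $\FL^p$ to $C([-T,T],\FL^p)$. If the maximal time of existence $T^*$ is finite, then $\|u(t)\|_{\FL^q}\to\infty$ as $t\to T^*$.
\end{thm}

By \cite{Ki14}, the value $p=2$ cannot be included. The last assertion says that the lifespan does not depend on $p$. Together with Theorem \ref{HK} it gives global solutions of any size.

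\begin{thm}\label{Thm2}
Let $1\le p<2$ and $\mu=1$.
\begin{itemize}
\item[\rm(i)] If $u_0\in\FL^p\cap H^s$ for some $s>0$, then $u\in C(\R,\FL^p)$.
\item[\rm(ii)] The data whose solutions are global form a dense $G_\delta$ subset of $\FL^p$.
\end{itemize}
\end{thm}

For $p=1$, part (i) shows that the solution is a continuous function for all time, however small $s$ is.

To state the last result, write $u=\sum_z c(t,z)e^{\ii z\cdot x-\ii t|z|^2}$. We call $c$ the profile of $u$. For $\Omega\in\Z$ put
\begin{gather*}
\Q_\Omega=\{(z_1,z_2,z_3,z_4)\in(\Z^2)^4:\ z_1+z_3=z_2+z_4,\ \ 2(z_1-z_2)\cdot(z_3-z_2)=\Omega\},\\
T_\Omega(f_1,f_2,f_3)(z)=\sum_{(z_1,z_2,z_3,z)\in\Q_\Omega}f_1(z_1)\overline{f_2(z_2)}f_3(z_3).
\end{gather*}
On $\Q_\Omega$ we have $\Omega=|z_4|^2-|z_3|^2+|z_2|^2-|z_1|^2$, and $\Q_0$ is the set of rectangles, including degenerate ones. Equation \eqref{NLS} becomes
\begin{align}
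c(t)=c(t_0)-\ii\mu\,\mathscr D(c,c,c)(t),\qquad
\mathscr D(c_1,c_2,c_3)(t)=\sum_{\Omega\in\Z}\int_{t_0}^te^{\ii s\Omega}\,T_\Omega(c_1,c_2,c_3)(s)\,ds.\label{Duh}
\end{align}
Keeping only $\Omega=0$ gives the resonant system
\begin{align}
\ii\,\dot a=\mu\,T_0(a,a,a),\qquad a(0)=\widehat u_0 .\label{RS}
\end{align}
It is known to be locally well-posed in $\ell^1$ \cite{CDS10,CKSTT}, and globally well-posed when $\sum\langle z\rangle^2|a(z)|^2<\infty$, because that sum is conserved \cite{HPTV}.

\begin{thm}\label{Thm3}
Let $1\le p<2$, $\mu=\pm1$ and $u_0\in\FL^p$. Then \eqref{RS} has a unique solution $a\in C^1(\R,\ell^p)$. For every $T>0$ there are $C,\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, the solution of \eqref{NLS} with datum $\varepsilon u_0$ exists for $|t|\le T\varepsilon^{-2}$, and its profile satisfies
$$
\sup_{|t|\le T\varepsilon^{-2}}\|\varepsilon^{-1}c(t)-a(\varepsilon^2t)\|_{\ell^p}\le C\varepsilon^2 .
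$$
\end{thm}

We do not prove that every $u_0\in\FL^p$ gives a global solution of the defocusing equation \eqref{NLS} itself. That problem, which for $p=1$ is a periodic form of the large data question in \cite{RSW12}, remains open.

Let us explain the difficulty. Theorem \ref{HK}(i) easily gives an $L^4$ bound for free waves with $\FL^p$ data. However, the nonlinearity has to be put back in $\ell^p$, and here nothing can be lost. If $f_2=\delta_0$ and $f_1,f_3$ are the indicator functions of $L$ nonzero points on the two coordinate axes, then
\begin{align}
\|T_0(f_1,f_2,f_3)\|_p\ge L^{2/p}=\|f_1\|_p\|f_2\|_p\|f_3\|_p .\label{example}
\end{align}
Thus a logarithmic loss in the size of the supports is fatal. The example also rules out an estimate in which two factors are measured in $\ell^q$ with $q>p$, so the last assertion of Theorem \ref{Thm1} does not follow from the usual persistence argument.

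We sort the frequencies by the size of their coefficients, and pay no attention to their position. The main step, Proposition \ref{sep}, shows that the logarithm in Theorem \ref{HK}(i) disappears for the product of two waves whose coefficients have different sizes. Its proof starts from the treatment of very rich lines in \cite{HK24} and adds a version, for sets of unequal size, of the count of right angles by Pach and Sharir \cite{PS92}. For persistence we sum over frequency cubes, as in the theory of modulation spaces \cite{Fe83,WH07}, with a side length chosen according to the datum.

We write $A\lesssim B$ for $A\le CB$, where $C$ may depend on $q$. The norm of $\ell^p(\Z^2)$ is $\|\cdot\|_p$, the dual exponent is $p'$, and $x_+=\max(x,0)$. By time reversal it is enough to consider $t\ge0$.

Section \ref{spaces} introduces the function spaces, and Section \ref{bil} contains the bilinear estimates. In Section \ref{multi} we derive the trilinear estimate and prove Theorems \ref{Thm1} and \ref{Thm2}. Theorem \ref{Thm3} is proved in Section \ref{res}.

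\section{Function spaces}\label{spaces}

\subsection{Decompositions of sequences}

We use two decompositions. The first is by size. Let $f\ge0$ and $\|f\|_2\le1$. The \emph{level} of a point $z$ with $f(z)>0$ is
$$
j_f(z)=\lfloor\log_2f(z)^{-2}\rfloor\ge0,
$$
and $S_j(f)$ denotes the set of points of level $j$. We write $f^{j}$, $f^{\le J}$, $f^{>J}$, etc., for the restriction of $f$ to the indicated levels. Then
\begin{align}
f\le2^{-j/2}\ \text{ on }S_j(f),\qquad \#\operatorname{supp}f^{\le J}\le2^{J+1},\qquad\|f^{\le J}\|_1\lesssim2^{J/2}.\label{lev}
\end{align}
For $R\ge1$, two levels $j,j'$ are called \emph{$R$-separated} if
$$
\max(j,j')\ge R\quad\text{and}\quad|j-j'|\ge\max(j,j')^{1/5}.
$$

The second decomposition is by position. For an integer $L\ge1$ and $\nu\in\Z^2$ let $Q_\nu=L\nu+[-L/2,L/2)^2$. For $1\le p\le q<2$ put
$$
\|f\|_{\ell^{p,q}_L}=\Big(\sum_\nu\|f1_{Q_\nu}\|_q^p\Big)^{1/p}.
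$$
Clearly
\begin{align}
\|f\|_{\ell^{p,q}_L}\le\|f\|_p\le L\|f\|_{\ell^{p,q}_L},\qquad
\|f\|_{\ell^{p,q}_L}\le\|f\|_q+\|f1_{\Z^2\setminus Q_0}\|_p.\label{amal}
\end{align}
So this is an equivalent norm on $\ell^p$, and for a given $f\in\ell^p$ it is at most $1+\|f\|_q$ once $L$ is large.

\subsection{The spaces $\A(I,Y)$ and $X^p$}

Let $Y$ be a Banach space and $I$ a compact interval. We denote by $\A(I,Y)$ the space of functions of the form
$$
c(t)=\sum_{n=1}^\infty e^{\ii\lambda_nt}f_n\quad(t\in I),\qquad\lambda_n\in\R,\ f_n\in Y,
$$
normed by the infimum of $\sum\|f_n\|_Y$. As a quotient of an $\ell^1$ space it is complete, and it embeds in $C(I,Y)$. It contains $C^2(I,Y)$, since a $C^2$ function extends to a periodic one with absolutely convergent Fourier series.

For any interval $I$, we say that $u\in X^p(I)$ if each compact subinterval of $I$ is a finite union of intervals $I'$ on which the profile of $u$ belongs to $\A(I',\ell^p)$.

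\begin{lem}\label{scalar}
For $t_0\in I$ and $\lambda\in\R$, the function $\phi_\lambda(t)=\int_{t_0}^te^{\ii\lambda s}ds$ satisfies
$$
\|\phi_\lambda\|_{\A(I,\mathbb C)}\lesssim\min(|I|,|\lambda|^{-1}).
$$
\end{lem}

\pf Explicit integration gives the bound $2/|\lambda|$. If $|\lambda||I|\le1$, the function $s\mapsto|I|^{-1}\phi_\lambda(t_0+|I|s)$ is bounded in $C^2([-1,1])$, which gives the other bound.
\epf

\section{Bilinear Estimates}\label{bil}

For a function $\Phi$ on $\Z^2\times\Z^2$ define
$$
\|\Phi\|_B^2=\sum_{\xi\in\Z^2,\ \tau\in\Z}\ \Big|\sum_{z-z'=\xi,\ |z|^2-|z'|^2=\tau}\Phi(z,z')\Big|^2
=\sum_{\Q_0}\Phi(z_1,z_2)\overline{\Phi(z_4,z_3)} .
$$
This seminorm is invariant under the exchange of $z$ and $z'$, and $|\Phi|\le\Psi$ implies $\|\Phi\|_B\le\|\Psi\|_B$. On $\Q_\Omega$ we have $z_4-z_3=z_1-z_2$ and $|z_4|^2-|z_3|^2=|z_1|^2-|z_2|^2+\Omega$. Hence, by the Cauchy--Schwarz inequality,
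\begin{align}
\Big|\sum_{\Q_\Omega}\Phi(z_1,z_2)\overline{\Psi(z_4,z_3)}\Big|\le\|\Phi\|_B\|\Psi\|_B .\label{CS}
\end{align}
The eight symmetries of a parallelogram map $\Q_\Omega$ onto $\Q_{\pm\Omega}$. In particular, \eqref{CS} also holds for the other pair of opposite sides.

We need one more consequence of the Cauchy--Schwarz inequality. If $\mathcal F\subset\Q_0$, and each value of $(z_1,z_3)$ and each value of $(z_2,z_4)$ occurs for at most two members of $\mathcal F$, then
\begin{align}
\sum_{\mathcal F}\prod_{i=1}^4|f_i(z_i)|\le2\prod_{i=1}^4\|f_i\|_2 .\label{diag}
\end{align}

Finally we recall the Szemer\'edi--Trotter theorem \cite{ST83}, see also \cite[Chapter 8]{TV06}. The number of incidences between $n$ points and $m$ lines in $\R^2$ is
\begin{align}
O\big((nm)^{2/3}+n+m\big),\label{ST1}
\end{align}
and for $k\ge2$ the number of lines which contain at least $k$ of the $n$ points is
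\begin{align}
O\big(n^2k^{-3}+nk^{-1}\big).\label{ST2}
\end{align}

\begin{lem}\label{small}
If $f$ is supported on at most $N$ points and $g\in\ell^2$ is arbitrary, then
$$
\|f\otimes g\|_B\lesssim(\log N)^{1/2}\|f\|_2\|g\|_2 .
$$
\end{lem}

\pf We may assume $f,g\ge0$. For distinct $z,w\in\operatorname{supp}f$ take the line through $z$ perpendicular to $z-w$. This gives a family $\mathcal L$ of at most $N^2$ lines. Let $G$ be the set of points lying on two of them, so that $\#G\le N^4$. Up to a constant, $\|f\otimes g1_G\|_B$ is the $L^2([0,2\pi]\times\T^2)$ norm of the product of two free waves, and Theorem \ref{HK}(i) gives the required bound.

Now let $g$ vanish on $G$, and consider
$$
\|f\otimes g\|_B^2=\sum_{\Q_0}f(z_1)g(z_2)g(z_3)f(z_4).
$$
The terms with $z_1=z_4$ contribute $\|f\|_2^2\|g\|_2^2$. In any other term, $z_2$ lies on exactly one line of $\mathcal L$, and $z_1$ is the orthogonal projection of $z_4$ on that line. Thus $(z_2,z_4)$ determines the rectangle. So does $(z_3,z_1)$, and we apply \eqref{diag}.
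\epf

\begin{lem}\label{corner}
Let $i,j\ge0$, $\#P\le2^{i+1}$, $\#S\le2^{j+1}$ and $D\ge2$. Then
$$
\sum_{z\in P}\ \sum_{\ell\ni z}\big(\#(\ell\cap S\setminus\{z\})\big)^2\lesssim D^3(j+1)\,2^{\,i+j+(j-i)_+/2},
$$
where the inner sum runs over the lines $\ell$ containing fewer than $D2^{j/2}$ points of $S$.
\end{lem}

\pf Put $n=2^i$ and $m=2^j$. For a dyadic $k<Dm^{1/2}$, let $\sigma_k$ be the contribution of the lines with $k\le\#(\ell\cap S)<2k$. Since two distinct points determine a line, $\sigma_k\lesssim knm$. If $k\ge2$, then by \eqref{ST2} there are $O(D^2m^2k^{-3})$ such lines, and \eqref{ST1} gives
$$
\sigma_k\lesssim D^2\big(n^{2/3}m^{4/3}+nm+m^2/k\big).
$$
Now $\min(knm,m^2/k)\le n^{1/2}m^{3/2}$ and $n^{2/3}m^{4/3}\le\max(nm,n^{1/2}m^{3/2})$. Therefore $\sigma_k\lesssim D^2\max(nm,n^{1/2}m^{3/2})$ for every $k$. There are $O(D(j+1))$ values of $k$.
\epf

\begin{prop}[Separated levels]\label{sep}
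Let $f,g\ge0$, $\|f\|_2,\|g\|_2\le1$ and $R\ge1$. Let $\Sigma$ be the set of pairs $(z,z')$ for which $j_f(z)$ and $j_g(z')$ are $R$-separated. Then, for all $U,V\subset\Z^2$,
$$
\|(f1_U\otimes g1_V)1_\Sigma\|_B\lesssim\|f1_U\|_2\|g1_V\|_2+R^{-3}.
$$
\end{prop}

\pf By symmetry we may keep only the pairs with $j_f(z)<j_g(z')$. The pairs with $z=z'$ contribute at most $\|f1_U\|_2\|g1_V\|_2$, so we discard them.

Put $D_j=2^{(j+R)^{1/10}}\ge2$. A line through $z\in S_j(f)$ is called \emph{rich at $z$} if it contains at least $D_j2^{j/2}$ points of $S_j(f)$. The point $z$ is \emph{exceptional} if two lines are rich at $z$. A pair $(z,z')$ is \emph{aligned at $z$} if $z-z'$ is parallel or perpendicular to a line which is rich at $z$. The same terms are used for $z'$, with $g$ in place of $f$. We divide the pairs into three classes.

\medskip
{\it Case 1. One endpoint is exceptional.} By \eqref{ST2}, the number of rich lines for $S_j(f)$ is $O(2^{j/2}/D_j)$. So $S_j(f)$ has $O(2^j/D_j^2)$ exceptional points, and the $\ell^2$ norm of $f$ on them is $O(1/D_j)$. The same holds for $g$. By Lemma \ref{small}, this class contributes
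$$
\lesssim\sum_{j\ge0}(j+1)^{1/2}D_j^{-1}\lesssim R^{-3}.
$$

{\it Case 2. No endpoint is exceptional, and the pair is aligned at one of them.} Consider the pairs aligned at the first endpoint; the others are treated in the same way. On squaring the seminorm we obtain rectangles in which $(z_1,z_2)$ is aligned at $z_1$ and $(z_4,z_3)$ is aligned at $z_4$. The point $z_1$ determines two perpendicular lines through it, and $z_2$ is the orthogonal projection of $z_3$ on one of them. Hence each $(z_1,z_3)$ occurs at most twice, and so does each $(z_4,z_2)$. By \eqref{diag}, this class contributes $O(\|f1_U\|_2\|g1_V\|_2)$.

\medskip
{\it Case 3. The pair is aligned at neither endpoint.} We square the seminorm again. The terms with $z_1=z_4$ give at most $\|f1_U\|_2^2\|g1_V\|_2^2$. For the other terms, let $j_i$ be the level of $z_i$, taken with respect to $f$ for $i=1,4$ and to $g$ for $i=2,3$. Exchanging the two pairs if necessary, we may assume $j_2\le j_3$. Since $x-x^{1/5}$ increases for $x\ge1$,
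\begin{align}
j_3\ge R,\qquad j_2\le j_3,\qquad\max(j_1,j_4)\le j_3-j_3^{1/5}.\label{order}
\end{align}
Fix the four levels and put $D=2^{(2j_3)^{1/10}}$. The rectangle is determined by the right angle $z_2z_1z_4$. The line $z_1z_2$ is not rich at $z_2$. The line $z_1z_4$ is perpendicular to $z_4-z_3$, so it is not rich at $z_4$. We apply the Cauchy--Schwarz inequality in the variables $(z_1,\ell)$, where $\ell$ is the line $z_1z_2$, and then use Lemma \ref{corner} twice. The number of rectangles is
$$
\lesssim D^3(j_3+1)\,2^{\,j_1+(j_2+j_4)/2+(j_2-j_1)_+/4+(j_4-j_1)_+/4}.
$$
Each has weight at most $2^{-(j_1+j_2+j_3+j_4)/2}$. By \eqref{order}, their total weight is
$$
\lesssim D^3(j_3+1)\,2^{(\max(j_1,j_2)+\max(j_1,j_4))/4-j_3/2}
\le D^3(j_3+1)\,2^{-j_3^{1/5}/4}.
$$
Summing over the levels we obtain
$$
\sum_{j\ge R}(j+1)^4\,2^{3(2j)^{1/10}-j^{1/5}/4}\lesssim R^{-6},
$$
which completes the proof.
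\epf

\section{Multi-linear Estimates}\label{multi}

For nonnegative sequences we write
$$
\Lambda_\Omega(f_1,f_2,f_3,f_4)=\sum_{\Q_\Omega}\prod_{i=1}^4f_i(z_i),
$$
and $j_i$ stands for $j_{f_i}(z_i)$. All constants below are independent of $\Omega$.

\subsection{Estimates with one vertex of low level}

\begin{lem}\label{low}
There is $R_0$ with the following property. Let $R\ge R_0$, $f_i\ge0$, $\|f_i\|_2\le1$, and put $y=\max_{i=1,2,4}\|f_i^{>R/10}\|_2$. Then
$$
\Lambda_\Omega\big(f_1,f_2,f_3^{\le R/20},f_4^{\ge R}\big)\lesssim y^2+R^{-3}.
$$
\end{lem}

\pf The levels $j_3$ and $j_4$ are always $R$-separated. We distinguish four cases.

\medskip
{\it Case 1. $j_1,j_2\le R/5$.} We estimate three factors in $\ell^1$ and the fourth in $\ell^\infty$. By \eqref{lev} the contribution is $O(2^{R/10+R/10+R/40-R/2})$.

\medskip
{\it Case 2. $j_1,j_2$ are $(R/5)$-separated.} We use \eqref{CS} with the sides $(z_1,z_2)$ and $(z_4,z_3)$. Each side has separated levels and an endpoint of level greater than $R/10$. Proposition \ref{sep} gives the bound $C(y+R^{-3})^2$.

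\medskip
In the remaining cases $\max(j_1,j_2)>R/5$ and $|j_1-j_2|<\max(j_1,j_2)^{1/5}$. For large $R$ it follows that $j_2>R/10\ge2j_3$. Hence $j_2,j_3$ are $(R/10)$-separated.

\medskip
{\it Case 3. $j_1,j_4$ are $R$-separated.} We argue as in Case 2, with the sides $(z_3,z_2)$ and $(z_4,z_1)$.

\medskip
{\it Case 4. $j_1,j_4$ are not $R$-separated.} Then $j_1,j_2,j_4\in[j-2j^{1/5},j]$, where $j=\max(j_1,j_2,j_4)\ge R$. Fix $j$ and $z_3$. If $z_2=z_3+se$ with $|e|=1$ and $s\ne0$, the condition defining $\Q_\Omega$ says that $z_1$ lies on the line
$$
(z_1-z_3)\cdot e=s-\frac{\Omega}{2s}.
$$
A given line arises from at most two points $z_2$. By \eqref{lev} and \eqref{ST1}, there are $O(2^{4j/3})$ admissible pairs $(z_1,z_2)$, including those with $z_2=z_3$. The contribution is therefore
$$
\lesssim\|f_3^{\le R/20}\|_1\sum_{j\ge R}2^{4j/3}\,2^{-3j/2+3j^{1/5}}\lesssim2^{R/40-R/7}.
$$
Adding the four cases proves the lemma.
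\epf

\begin{cor}\label{onelow}
Let $f_i\ge0$, $\|f_i\|_2\le1$ and $J\ge0$. If any one of the four functions is restricted to levels at most $J$, then $\Lambda_\Omega\lesssim J+1$.
\end{cor}

\pf By symmetry, let $f_3$ be the restricted function. Put $R=20J+R_0$. The terms with $j_4\ge R$ contribute $O(1)$ by Lemma \ref{low}. The same is true of those with $j_2\ge R$, on exchanging $z_2$ and $z_4$. By \eqref{CS} and Lemma \ref{small}, the remaining terms contribute at most
$$
\|f_1\otimes f_2^{<R}\|_B\,\|f_4^{<R}\otimes f_3\|_B\lesssim R.
$$
\epf

\subsection{The trilinear estimate}

Corollary \ref{onelow} loses only in the lowest level. The next lemma provides a gain in the same quantity.

\begin{lem}\label{anti}
Let $\nu_1,\nu_2,\nu_3\ge0$ satisfy $\|\nu_i\|_1\le1$ and $\|\nu_i\|_\infty\le\eta$. Then
$$
P:=\sum_{\Q_\Omega}\nu_1(z_1)\nu_2(z_2)\nu_3(z_3)\le(4\eta)^{1/3}.
$$
\end{lem}

\pf For fixed $z_1,z_3$, the admissible points $z_2$ form a subset $\Gamma(z_1,z_3)$ of a circle centred at $(z_1+z_3)/2$. By H\"older's inequality,
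$$
P^3\le\sum_{z_1,z_3}\nu_1(z_1)\nu_3(z_3)\sum_{w_1,w_2,w_3\in\Gamma(z_1,z_3)}\nu_2(w_1)\nu_2(w_2)\nu_2(w_3).
$$
The terms in which two of the $w_k$ coincide give at most $3\eta$. Three distinct points $w_k$ determine the centre, and then $z_1$ determines $z_3$. These terms give at most $\eta$.
\epf

\begin{prop}\label{tri}
Let $1\le p\le q<2$ and $r=2q/(2-q)$. For $Y=\ell^q$, and for $Y=\ell^{p,q}_L$ with any $L$,
\begin{align}
\Big(\sum_{\Omega\in\Z}\|T_\Omega(f_1,f_2,f_3)\|_Y^r\Big)^{1/r}\le K\prod_{i=1}^3\|f_i\|_Y,\label{triY}
\end{align}
where $K$ depends only on $q$.
\end{prop}

\pf {\bf Step 1} ($Y=\ell^q$). The case $q=1$ is trivial. Let $q>1$, $f_i\ge0$ and $\|f_i\|_q=1$. Take $g\ge0$ with $\|g\|_{q'}=1$, and put
$$
F_i=f_i^{q/2}\ \ (i=1,2,3),\qquad F_4=g^{q'/2},\qquad\theta=2/q'\in(0,1).
$$
These four sequences have $\ell^2$ norm one, and
$$
f_1(z_1)f_2(z_2)f_3(z_3)g(z_4)=\Big(\prod_{i=1}^3F_i(z_i)^2\Big)^{1-\theta}\Big(\prod_{i=1}^4F_i(z_i)\Big)^{\theta}.
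$$
Let $P_\Omega=\sum_{\Q_\Omega}\prod_{i\le3}F_i(z_i)^2$. It does not depend on $g$, and $\sum_\Omega P_\Omega=1$.

We split $\Q_\Omega$ according to $J=\min_{i\le3}j_{F_i}(z_i)$. On the part corresponding to $J$, the sum of $\prod_{i\le3}F_i^2$ is $O(\min(P_\Omega,2^{-J/3}))$ by Lemma \ref{anti}. The sum of $\prod_{i\le4}F_i$ is $O(J+1)$ by Corollary \ref{onelow}. H\"older's inequality now gives
$$
\Lambda_\Omega(f_1,f_2,f_3,g)\lesssim\sum_{J\ge0}\big(P_\Omega^{1/2}\,2^{-J/6}\big)^{1-\theta}(J+1)\lesssim P_\Omega^{(1-\theta)/2}=P_\Omega^{1/r}.
$$
We take the supremum over $g$ and sum the $r$-th powers over $\Omega$.

\medskip
{\bf Step 2} ($Y=\ell^{p,q}_L$). If $p=q$, this is Step 1. If $p=1$, we decompose each $f_i$ into the pieces $f_i1_{Q_\nu}$. For three given pieces, all the outputs $T_\Omega$ are supported in one set of at most $16$ cubes. So \eqref{triY} follows from Step 1 and the triangle inequality, with a constant independent of $L$. The intermediate values of $p$ follow by multilinear complex interpolation \cite[Theorems 4.4.1 and 5.1.2]{BL76}.
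\epf

\subsection{Proof of Theorem \ref{Thm1}}

Let $Y$ be one of the spaces in Proposition \ref{tri}, and let $t_0\in I$ with $|I|\le2\pi$. For $c_i=e^{\ii\lambda_it}f_i$ and $\lambda=\lambda_1-\lambda_2+\lambda_3$ we have
$$
\mathscr D(c_1,c_2,c_3)=\sum_\Omega\phi_{\Omega+\lambda}\,T_\Omega(f_1,f_2,f_3).
$$
Since $r<\infty$, the $\ell^{r'}_\Omega$ norm of $\min(|I|,|\Omega+\lambda|^{-1})$ is $O(|I|^{1/r})$, uniformly in $\lambda$. By Lemma \ref{scalar}, \eqref{triY} and summation over such $c_i$,
\begin{align}
\|\mathscr D(c_1,c_2,c_3)\|_{\A(I,Y)}\lesssim|I|^{1/r}\prod_{i=1}^3\|c_i\|_{\A(I,Y)}.\label{DA}
\end{align}

We check next that \eqref{Duh} has its usual meaning. If $\widehat\phi=f$, then
$$
\|e^{\ii t\Delta}\phi\|_{L^4([0,2\pi]\times\T^2)}^4=(2\pi)^3\langle T_0(f,f,f),f\rangle\lesssim\|f\|_q^4 .
$$
Hence $\|u\|_{L^4(I\times\T^2)}\lesssim\|c\|_{\A(I,\ell^q)}$. For finite sums of terms $e^{\ii\lambda t}f$ with $f$ finitely supported, $\mathscr D(c,c,c)$ is the sequence of Fourier coefficients of $\int_{t_0}^te^{-\ii s\Delta}(|u|^2u)\,ds$. By density this remains true on $\A(I,\ell^q)$. Thus, in the class $X^q$, \eqref{Duh} is equivalent to \eqref{NLS} in the sense of distributions.

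Now let $u_0\in\FL^p$. By \eqref{amal} we can choose $L$ so that $\|\widehat u_0\|_Y\le\rho:=1+\|u_0\|_{\FL^q}$ for $Y=\ell^{p,q}_L$. Let $I=[-T,T]$ with $T=c_q\rho^{-2r}$ and $c_q$ small. By \eqref{DA}, the right-hand side of \eqref{Duh} is a contraction on the ball of radius $4\rho$ in $\A(I,Y)$, for all data of $Y$-norm less than $2\rho$. The constant $c_q$ does not depend on $L$. The map is polynomial over $\R$, so its fixed point depends analytically on the datum. As $Y=\ell^p$ with an equivalent norm, this proves existence and analyticity.

If two solutions in $X^p$ agree at $t_0$, we apply \eqref{DA} to their difference on a short interval $[t_0,t_0+\delta]$. Restriction does not increase the $\A$ norm, so the difference vanishes for small $\delta$. This proves uniqueness. Finally, the construction can be restarted at any $t_0<T^*$ with a new value of $L$. Therefore
$$
T^*-t_0\ge c_q(1+\|u(t_0)\|_{\FL^q})^{-2r},
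$$
which gives the last assertion. \epf

By composing finitely many local steps we also see that, for each $T$, the set of data with $T^*>T$ is open in $\FL^p$, and the solution map is continuous from this set to $C([0,T],\FL^p)$.

\subsection{Proof of Theorem \ref{Thm2}}

For a trigonometric polynomial $u_0$, the solution given by Theorem \ref{HK}(ii) is smooth. Its profile lies in $C^2(I,\ell^1)$, so by uniqueness it is the solution of Theorem \ref{Thm1}.

For $u_0\in\FL^p\cap H^s$, the Fourier truncations of $u_0$ converge in both spaces. By continuous dependence, the two solutions with datum $u_0$ agree on $[0,T^*)$. Choose $q\in[p,2)$ with $q>2/(1+s)$. By H\"older's inequality $H^s\subset\FL^q$, so $\|u(t)\|_{\FL^q}$ is bounded on bounded time intervals. Theorem \ref{Thm1} gives $T^*=\infty$, which is (i).

For each $n$, the data whose solutions exist on $[-n,n]$ form an open set containing the trigonometric polynomials. Baire's theorem gives (ii). \epf

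\section{Proof of Theorem \ref{Thm3}}\label{res}

By Proposition \ref{tri}, \eqref{RS} is an ordinary differential equation in $\ell^p$ with a cubic right-hand side. Using the norms $\ell^{p,q}_L$ as before, we see that a solution can be continued in $\ell^p$ as long as it stays bounded in $\ell^q$ for some $q\in[p,2)$. All sums below converge absolutely by Proposition \ref{tri}. The quantities
$$
\|a\|_2^2\qquad\text{and}\qquad H=\langle T_0(a,a,a),a\rangle=\|a\otimes\overline a\|_B^2
$$
are conserved, since $\langle T_0(a,a,a),a\rangle$ is real and $\dot H=4\operatorname{Re}\langle T_0(a,a,a),\dot a\rangle=0$.

Suppose that the maximal time $T^*$ is finite. By the scaling $a\mapsto\lambda a(\lambda^2t)$ we may assume $\|a\|_2=1$. Levels are now taken with respect to $|a(t)|$, and
$$
m(J)=m(J,t)=\big\||a(t)|^{\ge J}\big\|_2^2
$$
is the mass on levels at least $J$.

\medskip
{\bf Step 1} (The flux through a level). Let $\chi(x)=\min(1,(x-1)_+)$. For an integer $J\ge1$ put
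$$
\Psi_J(s)=\int_0^s\chi\big(J^{-1}\log_2\sigma^{-1}\big)\,d\sigma,\qquad\Phi_J(t)=\sum_z\Psi_J(|a(t,z)|^2).
$$
We have $\Psi_J(s)\le\min(s,2^{-J})$, and $\Psi_J(s)=s$ for $s\le2^{-2J}$. Hence, by \eqref{lev},
\begin{align}
m(2J)\le\Phi_J\le m(J/2)+C2^{-J/2}.\label{Phim}
\end{align}
We claim that, for $J$ larger than an absolute constant,
\begin{align}
|\dot\Phi_J|\lesssim(1+H^{1/2})\big(m(J/20)+J^{-3}\big).\label{flux}
\end{align}

Put $w(z)=\Psi_J'(|a(z)|^2)\in[0,1]$. It vanishes on levels below $J$ and equals $1$ on levels at least $2J$. Write $a_i=a(z_i)$ and $w_i=w(z_i)$. The symmetry $(z_1,z_2,z_3,z_4)\mapsto(z_2,z_1,z_4,z_3)$ conjugates $a_1\overline a_2a_3\overline a_4$, so
$$
\dot\Phi_J=2\mu\operatorname{Im}\sum_{\Q_0}a_1\overline a_2a_3\overline a_4\,w_4
=\mu\operatorname{Im}\sum_{\Q_0}a_1\overline a_2a_3\overline a_4\,(w_4-w_3).
$$

{\it Case 1. $\min(j_3,j_4)\le J/20$.} A nonzero term has $\max(j_3,j_4)\ge J$. By Lemma \ref{low} with $R=J$, these terms contribute $O(m(J/10)+J^{-3})$.

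\medskip
{\it Case 2. $\min(j_3,j_4)>J/20$.} We apply \eqref{CS} without taking absolute values on the side $(z_1,z_2)$. The contribution is at most $H^{1/2}\|\Theta\|_B$, where
$$
\Theta(z,z')=|a(z)||a(z')||w(z)-w(z')|
$$
is restricted to the pairs with levels $j,j'>J/20$. By Proposition \ref{sep}, the pairs with $(J/20)$-separated levels contribute $O(m(J/20)+J^{-3})$ to $\|\Theta\|_B$. For the other pairs, $w(z)\ne w(z')$ forces
$$
j,j'\le3J,\qquad|j-j'|\lesssim J^{1/5},\qquad|w(z)-w(z')|\le\frac{|j-j'|+1}{J}\lesssim J^{-4/5}.
$$
By Lemma \ref{small} they contribute
$$
\lesssim J^{-4/5}J^{1/2}\sum_{\substack{j,j'>J/20\\|j-j'|\lesssim J^{1/5}}}\big\||a|^j\big\|_2\big\||a|^{j'}\big\|_2\lesssim J^{-1/10}m(J/20).
$$
This proves \eqref{flux}.

\medskip
{\bf Step 2} (An a priori bound). Let $J_0$ be a large dyadic constant and put $\mathcal E_n=\sum J^2\Phi_J$, summed over dyadic $J\in[J_0,2^n]$. We have $m\le1$, and $m(J/20)\le\Phi_{J/64}$ by \eqref{Phim}. So \eqref{flux} gives
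$$
\dot{\mathcal E}_n\lesssim(1+H^{1/2})(\mathcal E_n+1).
$$
Since $m(J,0)\le2^{-J(1-p/2)}\|a(0)\|_p^p$, the numbers $\mathcal E_n(0)$ are bounded. Gronwall's inequality and \eqref{Phim} yield
\begin{align}
\sup_{0\le t<T^*}\ \sup_{J\ge1}J^2m(J,t)<\infty.\label{tail}
\end{align}

{\bf Step 3} (Return to $\ell^q$). Define
$$
\|f\|_Z=\inf\sum_n(\log N_n)^{1/2}\|f_n\|_2\ \ge\ \|f\|_2,
$$
where the infimum is over the decompositions $f=\sum f_n$ with $f_n$ supported on at most $N_n$ points. Grouping the levels dyadically, we deduce from \eqref{lev} and \eqref{tail} that $\|a(t)\|_Z\le\rho$ on $[0,T^*)$ for some $\rho$. Moreover,
\begin{align}
\|T_0(f_1,f_2,f_3)\|_Z\le K_0\prod_{i=1}^3\|f_i\|_Z.\label{triZ}
\end{align}
Indeed, suppose that $f_i$ is supported on $N_i$ points. Any two of the vertices $z_1,z_2,z_3$ can be placed on opposite sides in \eqref{CS}. By duality and Lemma \ref{small}, the $\ell^2$ norm of $T_0(f_1,f_2,f_3)$ thus costs the factors $(\log N_i)^{1/2}$ of the two smaller supports only. Its support has at most $(\max N_i)^3$ points, which accounts for the third factor. Summation gives \eqref{triZ}.

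Put $\tau=(2K_0\rho^2)^{-1}$ and fix $t_0\in[0,T^*)$ with $T^*-t_0<\tau/4$. The Taylor coefficients $a^{(n)}$ of $a$ at $t_0$ satisfy
$$
(n+1)a^{(n+1)}=-\ii\mu\sum_{n_1+n_2+n_3=n}T_0(a^{(n_1)},a^{(n_2)},a^{(n_3)}).
$$
We compare them with the Taylor coefficients of the solution of $\dot y=K_0y^3$, $y(0)=\rho$. By \eqref{triZ} this gives $\|a^{(n)}\|_2\le\rho\tau^{-n}$. In the same way, Proposition \ref{tri} gives $\|a^{(n)}\|_p\le C_1^{n+1}$ for some $C_1$ depending on $a(t_0)$. By H\"older's inequality, for $q<2$ sufficiently close to $2$,
$$
\|a^{(n)}\|_q\le C_2(2/\tau)^n .
$$
So the Taylor series converges in $\ell^q$ for $|t-t_0|<\tau/2$ and solves \eqref{RS} there. By uniqueness, $a$ is bounded in $\ell^q$ up to $T^*$. This contradicts $T^*<\infty$, and $a$ is global.

\medskip
{\bf Step 4} (Approximation). Here we follow the usual averaging argument, cf.\ \cite{CDS10,CF12}. We drop the normalization of $a$ and put $A=1+\sup_{0\le t\le T+2\pi}\|a(t)\|_p$. The function $b=\varepsilon^{-1}c$ solves \eqref{Duh} with $\mu$ replaced by $\mu\varepsilon^2$.

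Let $t_n=2\pi n$, $I_n=[t_n,t_{n+1}]$, and suppose that $\|b(t_n)\|_p\le A$. For small $\varepsilon$, \eqref{DA} shows that $b$ exists on $I_n$ and that $\|b-b(t_n)\|_{\A(I_n,\ell^p)}=O(\varepsilon^2)$. We insert this in \eqref{Duh}. Since $\int_{I_n}e^{\ii s\Omega}ds=0$ for $\Omega\ne0$,
$$
b(t_{n+1})=b(t_n)-2\pi\ii\mu\varepsilon^2\,T_0\big(b(t_n),b(t_n),b(t_n)\big)+O(\varepsilon^4)\qquad\text{in }\ell^p,
$$
with constants depending only on $A$ and $p$. By Taylor's formula, $a(\varepsilon^2t_n)$ satisfies the same recursion. Hence $e_n=\|b(t_n)-a(\varepsilon^2t_n)\|_p$ obeys
$$
e_0=0,\qquad e_{n+1}\le(1+C\varepsilon^2)e_n+C\varepsilon^4 .
$$
By induction, $e_n\le C_T\varepsilon^2\le1$ for all $t_n\le T\varepsilon^{-2}$ when $\varepsilon$ is small, and this preserves the assumption $\|b(t_n)\|_p\le A$. On each $I_n$ both $b(t)$ and $a(\varepsilon^2t)$ vary by $O(\varepsilon^2)$. The theorem follows. \epf

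\begin{thebibliography}{99}

\bibitem{BL76} J. Bergh and J. L\"ofstr\"om, Interpolation Spaces: An Introduction, Springer, 1976.

\bibitem{Bo93} J. Bourgain, Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations. I. Schr\"odinger equations, Geom. Funct. Anal. {\bf 3} (1993), 107--156.

\bibitem{CDS10} R. Carles, E. Dumas and C. Sparber, Multiphase weakly nonlinear geometric optics for Schr\"odinger equations, SIAM J. Math. Anal. {\bf 42} (2010), 489--518.

\bibitem{CF12} R. Carles and E. Faou, Energy cascades for NLS on the torus, Discrete Contin. Dyn. Syst. {\bf 32} (2012), 2063--2077.

\bibitem{Ch07} M. Christ, Power series solution of a nonlinear Schr\"odinger equation, in: Mathematical Aspects of Nonlinear Dispersive Equations, Ann. of Math. Stud. {\bf 163}, Princeton Univ. Press, 2007, 131--155.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation, Invent. Math. {\bf 181} (2010), 39--113.

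\bibitem{Fe83} H. G. Feichtinger, Modulation spaces on locally compact Abelian groups, Technical Report, University of Vienna, 1983.

\bibitem{GH08} A. Gr\"unrock and S. Herr, Low regularity local well-posedness of the derivative nonlinear Schr\"odinger equation with periodic initial data, SIAM J. Math. Anal. {\bf 39} (2008), 1890--1920.

\bibitem{HPTV} Z. Hani, B. Pausader, N. Tzvetkov and N. Visciglia, Modified scattering for the cubic Schr\"odinger equation on product spaces and applications, Forum Math. Pi {\bf 3} (2015), e4.

\bibitem{HK24} S. Herr and B. Kwak, Strichartz estimates and global well-posedness of the cubic NLS on $\T^2$, Forum Math. Pi {\bf 12} (2024), e14.

\bibitem{HK2} S. Herr and B. Kwak, Global well-posedness of the cubic nonlinear Schr\"odinger equation on $\T^2$, Invent. Math.; arXiv:2411.18163.

\bibitem{Ki14} N. Kishimoto, Remark on the periodic mass critical nonlinear Schr\"odinger equation, Proc. Amer. Math. Soc. {\bf 142} (2014), 2649--2660.

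\bibitem{PS92} J. Pach and M. Sharir, Repeated angles in the plane and related problems, J. Combin. Theory Ser. A {\bf 59} (1992), 12--22.

\bibitem{RSW12} M. Ruzhansky, M. Sugimoto and B. Wang, Modulation spaces and nonlinear evolution equations, in: Evolution Equations of Hyperbolic and Schr\"odinger Type, Progr. Math. {\bf 301}, Birkh\"auser, 2012, 267--283.

\bibitem{ST83} E. Szemer\'edi and W. T. Trotter, Extremal problems in discrete geometry, Combinatorica {\bf 3} (1983), 381--392.

\bibitem{TV06} T. Tao and V. Vu, Additive Combinatorics, Cambridge Univ. Press, 2006.

\bibitem{WH07} B. Wang and H. Hudzik, The global Cauchy problem for the NLS and NLKG with small rough data, J. Differential Equations {\bf 232} (2007), 36--73.

\end{thebibliography}
\end{document}
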